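\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{fact}[lem]{Fact}
\newtheorem{notation}[lem]{Notation}
\newtheorem{ex}[lem]{Example}
\newtheorem{disc}[lem]{Remark}
\newtheorem{para}[lem]{}

\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\proj}{\operatorname{Proj}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\p}{\mathfrak{p}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{lem}

\begin{document}

\title[Tor and intersection numbers on normal surfaces]{Tor modules do not determine intersection numbers on normal surfaces}
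\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fulton asked whether Serre's alternating sum of lengths of Tor modules, suitably summed when it diverges, recovers Mumford's intersection number on a normal surface. Erman gave a positive answer for homogeneous ideals in graded rings. We show that the answer in general is negative, whatever method of summation is used: every positive rational number is the intersection number of two irreducible curves whose Tor modules are $k,0,0,\ldots$. We also show that Erman's theorem needs both ideals to be homogeneous, and that Serre's sum, even when it is finite, is not a function of cycles on a normal surface.
\end{abstract}

\maketitle

\section*{Introduction}

This paper compares two ways of assigning a multiplicity to the intersection of curves at a singular point of a surface. (Throughout, $k$ is an algebraically closed field of any characteristic, and $\ell$ denotes length.)

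Let $R$ be the local ring of a point on a normal surface over $k$, and let $C$ and $D$ be curves through the point with no common component. Mumford~\cite{mumford} uses a resolution of singularities to define a rational intersection number $(C\cdot D)$; see Section~\ref{sec1}. When $R$ is regular, this number is given by Serre's formula~\cite{serre}, that is, by the case $M=\OO_C$ and $N=\OO_D$ of
$$\chi^R(M,N)=\sum_{i\geq 0}(-1)^i\,\ell\bigl(\tor_i^R(M,N)\bigr).$$
When $R$ is singular, the sum may diverge. For example, two lines on the cone $xy=z^2$ yield the series $1-1+1-\cdots$. Its Abel sum is $1/2$, which is the intersection number of the lines.

Fulton~\cite[Ex.~20.4.4]{fulton} asks whether an analytic continuation of Serre's series can be related to the fractional multiplicities in general. The strongest result that we know is due to Erman~\cite{erman}. It gives a positive answer when the ring and both ideals are graded. Erman replaces the length of each Tor module by its Hilbert series, and he evaluates the resulting rational function using work of Avramov and Buchweitz~\cite{ab}.

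Any extension of this result to local rings must cover the case where only finitely many Tor modules are non-zero, and there it must assert that $\chi^R(\OO_C,\OO_D)=(C\cdot D)$. Our first result shows that this equality fails as badly as possible. It is proved in~\eqref{prfA}.

\begin{intthm}\label{thmA}
Let $\rho$ be a positive rational number. There are a normal two-dimensional local complete intersection $R$, essentially of finite type over $k$ and of embedding dimension at most four, and analytically irreducible curves $C$ and $D$ on $\spec R$ such that
$$\tor_i^R(\OO_C,\OO_D)\cong\begin{cases}k&\text{if $i=0$}\\0&\text{if $i\geq 1$}\end{cases}
\qquad\text{and}\qquad (C\cdot D)=\rho.$$
\end{intthm}

These are the Tor modules of the two coordinate axes in the plane. Hence no rule that uses only the Tor modules can compute Mumford's number. In particular, no summation method applied to their lengths can do so, and Fulton's question has a negative answer. (The theorem says nothing against formulas that use further data from $R$, such as a filtration.) Proposition~\ref{sharp} shows that embedding dimension four is the least possible for $\rho\neq 1$.

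The next result shows that the equality already fails when the ring and one of the two ideals are graded; it is proved in~\eqref{prfB}.

\begin{intthm}\label{thmB}
Let $E\subset\mathbb P^3_k$ be a smooth curve that is the complete intersection of a smooth quadric and a surface of degree $d\geq 3$. Let $R$ be the completion of the homogeneous coordinate ring of $E$ at the vertex. There are reduced curves $C$ and $D$ on $\spec R$, with $C$ a union of lines, such that
$$\OO_C\otimes_R\OO_D\cong k,\qquad \tor^R_{\geq 1}(\OO_C,\OO_D)=0,\qquad (C\cdot D)=d/2.$$
\end{intthm}

One might try to repair the equality by changing the definition of $(C\cdot D)$. Our third result rules this out. The proof is in~\eqref{prfC}; see also Remark~\ref{cycles}.

\begin{intthm}\label{thmC}
Let $d\geq 3$ be an integer that is non-zero in $k$. The curve $E$ in Theorem~\ref{thmB} can be chosen so that the following hold.
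\begin{enumerate}[\quad\rm(a)]
\item\label{thmCa} The divisor $2dC$ is principal.
\item\label{thmCb} There is an ideal $J\subset R$ of finite colength with $\tor^R_{\geq 2}(R/J,\OO_D)=0$ and
$$\chi^R(R/J,\OO_D)=-d(d-2).$$
\end{enumerate}
\end{intthm}

Thus the vanishing and non-negativity properties of $\chi^R$ fail on a surface, for a pair with finitely many non-zero Tor modules. By contrast, Foxby~\cite{foxby} shows that $\chi^R(L,N)=0$ when $\dim N=1$ and $L$ has finite length and finite projective dimension. The well-known example of Dutta, Hochster, and McLaughlin~\cite{dhm} is over a ring of dimension three.

Our Tor-independent pairs come from a known construction, in which each module is extended from one of two hypersurfaces; see, e.g., Jorgensen and Moore~\cite{jm}. What is new is that we take the two hypersurfaces to have the same initial form. The Tor modules do not notice this tangency, but the intersection number does.

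The paper is organized as follows. Section~\ref{sec1} recalls Mumford's theory and gives the formula that we use to compute with it. Section~\ref{sec2} constructs Tor-independent curves on normal surfaces. Section~\ref{sec3} contains the proof of Theorem~\ref{thmA}. Section~\ref{sec4} treats cones and contains the proofs of Theorems~\ref{thmB} and~\ref{thmC}.

\section{Intersection Numbers on Normal Surfaces}\label{sec1}

We first fix some terminology.

\begin{defn}\label{defcurve}
In this section, $(R,\m)$ is an excellent normal local $k$-algebra of dimension two with residue field $k$. A \emph{curve} on $\spec R$ is a non-zero effective Weil divisor $C$, and $\OO_C$ is the quotient of $R$ by the divisorial ideal of $C$. For an $\m$-primary ideal $\fa$, we write $e(\fa,R)$ and $e(\fa,\OO_C)$ for the Hilbert--Samuel multiplicities.
\end{defn}

\begin{defn}\label{defmum}
Let $\pi\colon X\to\spec R$ be a resolution of singularities; one exists by~\cite{lipman}. Let $E_0,\ldots,E_r$ be the exceptional curves. Their intersection matrix is negative definite. So, if $C$ is a curve with strict transform $C'$, there is a unique divisor
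$$\pi^*C=C'+\sum_j a_jE_j\qquad\text{with $a_j\in\mathbb Q$}$$
such that $\pi^*C\cdot E_j=0$ for each $j$. If $D$ is a curve that has no component in common with $C$, then \emph{Mumford's intersection number} is
$$(C\cdot D)=\pi^*C\cdot D'.$$
\end{defn}

\begin{fact}\label{factmum}
The number $(C\cdot D)$ is independent of $\pi$, symmetric, and additive in each argument. If $C=\dv(h)$ for some $h\in R$, then $(C\cdot D)=\ell(\OO_D/h\OO_D)$. See~\cite[II(b)]{mumford} and~\cite[Ex.~7.1.16]{fulton}.

Let $\fa$ be an $\m$-primary ideal such that $\fa\OO_X=\OO_X(-Z)$ for a divisor $Z$. Then one has $Z\cdot Z=-e(\fa,R)$ and $Z\cdot C'=e(\fa,\OO_C)$; see~\cite[\S4.3]{fulton}.
\end{fact}

Each intersection number in this paper is computed with the next lemma.

\begin{lem}\label{onefiber}
Let $\fa$ be an $\m$-primary ideal, and let $Y\to\spec R$ be the normalization of the blowup of $\fa$. Assume that the closed fiber of $Y$ is irreducible. If $C$ and $D$ are curves whose strict transforms on $Y$ are disjoint, then
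$$(C\cdot D)=\frac{e(\fa,\OO_C)\,e(\fa,\OO_D)}{e(\fa,R)}.$$
\end{lem}

\begin{proof}
Choose a resolution $\pi\colon X\to\spec R$ that factors through $Y$, and write $\fa\OO_X=\OO_X(-Z)$. Let $E_0$ be the exceptional curve that dominates the closed fiber of $Y$. Each $E_j$ with $j\geq 1$ is contracted to a point of $Y$. Since $\fa\OO_Y$ is invertible, we have $Z\cdot E_j=0$ for $j\geq 1$.

Consider the curves $E_j$ that are contracted to points on the strict transform of $C$ in $Y$. By negative definiteness, there is a rational combination $\Delta$ of these curves such that $C'+\Delta$ has intersection number zero with each of them. The remaining curves $E_j$ with $j\geq 1$ are disjoint from $C'$ and $\Delta$, and so is $D'$. Set
$$\Gamma=C'+\Delta+\frac{e(\fa,\OO_C)}{e(\fa,R)}\,Z.$$
Then $\Gamma\cdot E_j=0$ for $j\geq 1$. Since $\Delta\cdot Z=0$, Fact~\ref{factmum} gives $\Gamma\cdot Z=0$. The coefficient of $E_0$ in $Z$ is positive, so $\Gamma\cdot E_0=0$ as well. It follows that $\Gamma=\pi^*C$, and therefore
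$$(C\cdot D)=\Gamma\cdot D'=\frac{e(\fa,\OO_C)}{e(\fa,R)}\,Z\cdot D'.$$
Another application of Fact~\ref{factmum} finishes the proof.
\end{proof}

The following result explains why our examples have codimension two.

\begin{prop}\label{sharp}
Assume that $R$ has embedding dimension at most three or that $R$ is a rational singularity. Let $C$ and $D$ be curves with no common component such that $\tor_i^R(\OO_C,\OO_D)=0$ for $i\gg0$. Then $\chi^R(\OO_C,\OO_D)=(C\cdot D)$.
\end{prop}

\begin{proof}
In the first case, $R$ is a hypersurface. In the second case, $R$ has minimal multiplicity by~\cite{artin}, so it is Golod by~\cite[(5.2.8)]{avramov}. Over a hypersurface or a Golod ring, if two finitely generated modules have only finitely many non-zero Tor modules, then one of them has finite projective dimension; see~\cite[(1.9)]{hw} and~\cite[(3.1)]{jorgensen}. Say that $\OO_C$ does. As $\OO_C$ has depth one, its projective dimension is one, so $C=\dv(h)$ for some $h\in R$. The element $h$ is $\OO_D$-regular, and both sides equal $\ell(\OO_D/h\OO_D)$.
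\end{proof}

\section{Tor-independent Curves}\label{sec2}

The lemma that opens this section is a special case of the standard construction of Tor-independent modules; compare~\cite{jm}.

\begin{lem}\label{torind}
Let $Q$ be a regular local ring with residue field $k$ and regular system of parameters $x,y,u,v$. Let $f,g$ be a $Q$-regular sequence such that
$$f\in(x,y),\qquad f\notin(u,v),\qquad g\in(u,v),\qquad g\notin(x,y).$$
Set $R=Q/(f,g)$. Then $\tor_i^R\bigl(R/(x,y)R,R/(u,v)R\bigr)$ is $k$ for $i=0$ and is zero for $i\geq 1$.
\end{lem}

\begin{proof}
The ring $Q/(x,y)$ is a $Q/(f)$-module, and $g$ is regular on it and on $Q/(f)$. This gives the first isomorphism in the next sequence:
\begin{align*}
\tor_i^R\bigl(R/(x,y)R,\,R/(u,v)R\bigr)
&\cong\tor_i^{Q/(f)}\bigl(Q/(x,y),\,Q/(u,v,f)\bigr)\\
&\cong\tor_i^{Q}\bigl(Q/(x,y),\,Q/(u,v)\bigr).
\end{align*}
The second isomorphism holds because $f$ is regular on $Q$ and on $Q/(u,v)$. The last module is the $i$th Koszul homology of $x,y$ on $Q/(u,v)$.
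\end{proof}

\begin{notation}\label{notS}
Set $S=k[x,y,u,v]$ and $\n=(x,y,u,v)$. Let $\Pi$ and $\Pi'$ be the planes $x=y=0$ and $u=v=0$ in $\mathbb A^4$, respectively.
\end{notation}

The next lemma allows us to make the ring normal without changing any terms of low order.

\begin{lem}\label{bertini}
Let $f_1\in(x,y)$ and $g_1\in(u,v)$ be polynomials, and let $s$ be a positive integer. There are polynomials
$$f\in f_1+(x,y)\n^s\qquad\text{and}\qquad g\in g_1+(u,v)\n^s$$
such that $df$ and $dg$ are linearly independent at each point of $V(f,g)$ other than the origin. For such a pair, $R=S_\n/(f,g)$ is a normal complete intersection of dimension two.
\end{lem}

\begin{proof}
Let $U$ be the span of the monomials of degree $s+1$ or $s+2$ in $(x,y)$, and define $U'$ similarly for $(u,v)$. Consider the affine space $W=(f_1+U)\times(g_1+U')$. For a point $P\neq 0$, let $W_P\subseteq W$ be the set of pairs $(f,g)$ that vanish at $P$ and have dependent differentials there.

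If $P\notin\Pi$, then $x^{s+1}$ or $y^{s+1}$ is non-zero at $P$. The space $U$ contains the product of this monomial with each polynomial of degree at most one. So $f(P)$ and $df_P$ can be prescribed freely. If $P\in\Pi$, then $f(P)=0$ and $df_P$ is in the span of $dx$ and $dy$. Each element of this span occurs, because $U$ contains $xu^s,yu^s,xv^s,yv^s$. Similar statements hold for $g$ and $\Pi'$.

For $P\notin\Pi\cup\Pi'$, the set $W_P$ thus has codimension $2+3=5$. For $P\in\Pi$, it is the union of two sets. The first is given by $g(P)=0$ and $df_P=0$, and it has codimension three. The second is given by $g(P)=0$, $df_P\neq 0$, and $dg_P\in k\,df_P$, and it has codimension four. The case $P\in\Pi'$ is symmetric. In each case the codimension exceeds the dimension of the set in which $P$ varies. Hence the sets $W_P$ do not cover $W$.

For a pair outside their union, $V(f,g)$ is smooth of dimension two away from the origin. So $R$ is a two-dimensional complete intersection with an isolated singularity, and it is normal by Serre's criterion.
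\end{proof}

We verify the hypothesis of Lemma~\ref{onefiber} by means of a weighted blowup. The \emph{initial form} of a polynomial is the sum of its terms of least weight.

\begin{lem}\label{weights}
Assign positive integer weights $w_1,\ldots,w_4$ to a basis $z_1,\ldots,z_4$ of the linear forms in $S$. Let $f,h\in\n$ be polynomials such that $\OO=S/(f,h)$ is normal of dimension two, and set $R=\OO_\n$. Let $f_0$ and $h_0$ be their initial forms, of weights $e$ and $d$. Assume that $G=S/(f_0,h_0)$ is a domain of dimension two. Let $N$ be a common multiple of the $w_i$, and set
$$\fa=\bigl(z_1^{N/w_1},\ldots,z_4^{N/w_4}\bigr)R.$$
Then the normalized blowup of $\fa$ has irreducible closed fiber, and
$$e(\fa,R)=\frac{N^2de}{w_1w_2w_3w_4}.$$
\end{lem}

\begin{proof}
Grade $k[Z_1,\ldots,Z_4,T]$ by $\deg Z_i=w_i$ and $\deg T=-1$. Substitute $z_i=T^{w_i}Z_i$, and write $f=T^e\tilde f$ and $h=T^d\tilde h$. Set $A=k[Z_1,\ldots,Z_4,T]/(\tilde f,\tilde h)$. We have
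$$A/TA\cong G\qquad\text{and}\qquad A[T^{-1}]\cong\OO[T,T^{-1}].$$
Thus $A$ is a complete intersection of dimension three, and $T$ is $A$-regular. Since $A/TA$ is reduced, $A$ is integrally closed in $A[T^{-1}]$, so $A$ is normal.

Set $a_i=z_i^{N/w_i}$, and let $B_i$ be the degree zero part of $A[Z_i^{-1}]$. This ring is normal, and there are containments
$$\OO[a_1/a_i,\ldots,a_4/a_i]\subseteq B_i\subseteq\OO[z_i^{-1}].$$
The ring $B_i$ is spanned by monomials of degree zero. The $N$th power of such a monomial is a monomial in $a_i$ and the quotients $a_j/a_i$. Hence $B_i$ is the normalization of the $i$th chart of the blowup of $(a_1,\ldots,a_4)$. The exceptional fiber in this chart is defined by $a_i=T^NZ_i^{N/w_i}$. The radical of $a_iB_i$ is the degree zero part of $TA[Z_i^{-1}]$, and the quotient by this radical is the degree zero part of $G[Z_i^{-1}]$. So the reduced closed fiber is $\proj G$, which is irreducible.

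Let $I_n\subseteq R$ be the ideal generated by the monomials of weight at least $n$. Since $T$ is $A$-regular, the graded ring associated to this filtration is $G$. Its Hilbert series is $(1-t^e)(1-t^d)/\prod_i(1-t^{w_i})$, and so
$$\ell(R/I_n)=\frac{de}{w_1w_2w_3w_4}\cdot\frac{n^2}{2}+O(n).$$
The formula for $e(\fa,R)$ now follows from the containments $\fa^n\subseteq I_{Nn}\subseteq\fa^{n-4}$.
\end{proof}

\section{Realizing Every Rational Number}\label{sec3}

This section contains the proof of Theorem~\ref{thmA}. We need two elementary facts.

\begin{fact}\label{branch}
Let $p<q$ be coprime positive integers, and let $\varphi\in k[[\alpha,\beta]]$ be congruent to $\pm\alpha^p+\beta^q$ modulo $(\alpha,\beta)^{q+1}$. Then $k[[\alpha,\beta]]/(\varphi)$ is a domain, and on its normalization one has $\ord\beta=p$ and $\ord\alpha=q$.

Indeed, on each branch the equation $\varphi=0$ forces $p\ord\alpha=q\ord\beta$, so $p$ divides $\ord\beta$. The sum of the numbers $\ord\beta$ over the branches, counted with multiplicity, is the colength of $(\varphi,\beta)$, which is $p$. So there is a single reduced branch.
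\end{fact}

\begin{fact}\label{domain}
Let $f_0,h_0\in\n$ be weighted homogeneous, and set $G=S/(f_0,h_0)$. Assume that $G/uG$ and $G/vG$ have dimension one. Then $G$ is a complete intersection of dimension two, and $uv$ is $G$-regular. Hence $G$ is a domain provided that $G[(uv)^{-1}]$ is a domain.
\end{fact}

We treat the cases $\rho>1$ and $\rho<1$ separately.

\begin{prop}\label{large}
Let $d$ and $e$ be integers with $2\leq e<d$, and set
\begin{align*}
f_1&=xu^{e-1}-yv^{e-1}+x^d+y^{d+1}\\
g_1&=xu^{e-1}-yv^{e-1}+u^d+v^{d+1}+yv^{d-1}.
\end{align*}
Choose $f$ and $g$ as in Lemma~\ref{bertini} with $s=d+1$, and set $R=S_\n/(f,g)$. Then the ideals $(x,y)R$ and $(u,v)R$ define analytically irreducible curves $C$ and $D$ such that $(C\cdot D)=d/e$.
\end{prop}

\begin{proof}
Give each variable weight one, and set $h=g-f$. The initial forms of $f$ and $h$ are
$$f_0=xu^{e-1}-yv^{e-1}\qquad\text{and}\qquad h_0=u^d-x^d+yv^{d-1}.$$
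We first show that $G=S/(f_0,h_0)$ is a domain of dimension two. On $V(f_0,h_0,u)$ we have $yv=0=x$, and on $V(f_0,h_0,v)$ we have $x=0=u$. So Fact~\ref{domain} applies. Invert $uv$ and set $t=x/u$. Then $y=tu^ev^{1-e}$, and
$$G[(uv)^{-1}]\cong k[t,u^{\pm1},v^{\pm1}]\big/\bigl((1-t^d)u^{d-e}+tv^{d-e}\bigr).$$
As a polynomial in $u$, the relation is primitive and Eisenstein at $t$. Hence $G$ is a domain. Lemma~\ref{weights} shows that the normalized blowup of $\m$ has irreducible closed fiber and that $e(\m,R)=de$.

The curve $C$ lies in the plane $\Pi$, where its equation is $u^d+v^{d+1}$ plus terms of order at least $d+2$. By Fact~\ref{branch}, it is analytically irreducible of multiplicity $d$, and its tangent line is the $v$-axis. Likewise, $D$ lies in $\Pi'$ and has equation $x^d+y^{d+1}$ plus terms of higher order. So it is analytically irreducible of multiplicity $d$, and its tangent line is the $y$-axis. The two strict transforms are therefore disjoint, and Lemma~\ref{onefiber} gives $(C\cdot D)=d^2/(de)$.
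\end{proof}

\begin{prop}\label{small}
Let $a$ and $b$ be integers with $1\leq a<b$, and set $c=b-a$. Choose $\lambda\in k$ such that $\tau^2+\tau+\lambda$ has two distinct non-zero roots. Set
\begin{align*}
z&=y-u, & f_1&=yz+q+x^{2b+1},\\
q&=yu(x^c+\lambda v^c)+xv^{a+b-1}, & g_1&=uz+q+xv^{2b-1}+v^{2b+1}.
\end{align*}
Choose $f$ and $g$ as in Lemma~\ref{bertini} with $s=2b+1$, and set $R=S_\n/(f,g)$. Then the ideals $(x,y)R$ and $(u,v)R$ define analytically irreducible curves $C$ and $D$ such that $(C\cdot D)=2a/(a+b)$.
\end{prop}

\begin{proof}
Note that $q\in(x,y)\cap(u,v)$, so we do have $f_1\in(x,y)$ and $g_1\in(u,v)$. Use the coordinates $x,v,u,z$ with weights $1,1,a,b$, and set $h=f-g$. Since $y=u+z$, the initial forms of $f$ and $h$ are
$$f_0=uz+u^2(x^c+\lambda v^c)+xv^{a+b-1}\qquad\text{and}\qquad h_0=z^2-xv^{2b-1}.$$
Their weights are $a+b$ and $2b$, respectively.

Set $G=S/(f_0,h_0)$. On $V(f_0,h_0,u)$ we have $xv=0=z$, and on $V(f_0,h_0,v)$ we have $z=0=ux$. So Fact~\ref{domain} applies. Invert $uv$, and set $\sigma=u/v^a$ and $\tau=z/(uv^c)$. Then $z=\sigma\tau v^b$, and the relation $h_0=0$ reads $x=\sigma^2\tau^2v$. Substituting into $f_0$ and cancelling the unit $\sigma^2v^{a+b}$, we find that
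$$G[(uv)^{-1}]\cong k[\tau,\sigma^{\pm1},v^{\pm1}]\big/\bigl(\tau^{2c}\sigma^{2c}+\tau^2+\tau+\lambda\bigr).$$
As a polynomial in $\sigma$, the relation is primitive and Eisenstein at each linear factor of $\tau^2+\tau+\lambda$. Hence $G$ is a domain of dimension two. Set $N=ab$ and
$$\fa=(x^N,v^N,u^{N/a},z^{N/b})R.$$
Lemma~\ref{weights} shows that the normalized blowup of $\fa$ has irreducible closed fiber and that $e(\fa,R)=2N^2(a+b)/a$.

On $\Pi$ we have $x=0$ and $z=-u$. The equation of $C$ there is $-u^2+v^{2b+1}$ plus terms of order at least $2b+2$. By Fact~\ref{branch}, the curve $C$ is analytically irreducible, with $\ord v=2$ and $\ord u=\ord z=2b+1$. The four generators of $\fa$ thus have orders
$$\infty,\qquad 2N,\qquad (2b+1)N/a,\qquad (2b+1)N/b.$$
The minimum is $2N$, and only $v^N$ attains it.

On $\Pi'$ we have $u=v=0$ and $z=y$. The equation of $D$ there is $y^2+x^{2b+1}$ plus terms of order at least $2b+2$. So $D$ is analytically irreducible, with $\ord x=2$ and $\ord z=2b+1$. The least order of a generator of $\fa$ is again $2N$, and only $x^N$ attains it.

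It follows that $e(\fa,\OO_C)=2N=e(\fa,\OO_D)$. Also, the generators of $\fa$ embed its blowup in $\mathbb P^3_R$, and the two strict transforms meet the closed fiber at different coordinate points. So they are disjoint on the blowup, hence on its normalization. Lemma~\ref{onefiber} now gives
$$(C\cdot D)=\frac{(2N)^2}{2N^2(a+b)/a}=\frac{2a}{a+b}$$
as desired.
\end{proof}

\begin{para}\label{prfA}
\emph{Proof of Theorem~\ref{thmA}.}
For $\rho=1$, take the coordinate axes in the plane. For $\rho>1$, write $\rho=d/e$ with $2\leq e<d$ and use Proposition~\ref{large}. For $\rho=m/n<1$, use Proposition~\ref{small} with $a=m$ and $b=2n-m$. In the last two cases, Lemma~\ref{bertini} shows that $R$ is a normal complete intersection of dimension two. The polynomials $f|_{\Pi'}$ and $g|_{\Pi}$ are non-zero, so Lemma~\ref{torind} computes the Tor modules.
\qed
\end{para}

\section{Cones over Curves on a Quadric}\label{sec4}

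In this section, we set $Q=k[[x,y,u,v]]$ and write $\n$ for its maximal ideal. We begin with the formal Morse lemma, in a form that holds in every characteristic.

\begin{lem}\label{morse}
For each $F\in\n^3$ there are elements $x',y',u',v'\in Q$, congruent to $x,y,u,v$ modulo $\n^2$, such that $xu+yv+F=x'u'+y'v'$.
\end{lem}

\begin{proof}
Suppose that we have such elements for which the difference $\varepsilon$ of the two sides is in $\n^j$, where $j\geq 3$. Write $\varepsilon=x'\alpha+y'\beta+u'\gamma+v'\delta$ with coefficients in $\n^{j-1}$. Replace $x',y',u',v'$ by $x'+\gamma$, $y'+\delta$, $u'+\alpha$, $v'+\beta$. The new difference is $-(\alpha\gamma+\beta\delta)$, which is in $\n^{j+1}$. Start from $x,y,u,v$ and pass to the limit.
\end{proof}

\begin{para}\label{prfB}
\emph{Proof of Theorem~\ref{thmB}.}
The curve $E$ is connected and has bidegree $(d,d)$ on the quadric $\mathbb P^1\times\mathbb P^1$. Since $E$ is smooth, at least one of the projections $E\to\mathbb P^1$ is separable. So there are two lines in one ruling, each of which meets $E$ in $d$ distinct points. Choose coordinates so that these lines are $x=y=0$ and $u=v=0$ and the quadric is $f=xu+yv$. Then $R=Q/(f,F)$ for a form $F$ of degree $d$ such that $F(0,0,u,v)$ and $F(x,y,0,0)$ are non-zero and squarefree. The ring $R$ is normal with $e(\m,R)=2d$. The blowup of $\m$ is regular, and its closed fiber is $E$.

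Set $g=f+F$, so that $R=Q/(f,g)$. Lemma~\ref{morse} gives an expression $g=x'u'+y'v'$, and $x,y,u',v'$ is a regular system of parameters for $Q$. Let $C$ and $D$ be defined by $(x,y)R$ and $(u',v')R$. We have
$$\OO_C=k[[u,v]]/\bigl(F(0,0,u,v)\bigr)\qquad\text{and}\qquad\OO_D=Q/(u',v',F).$$
Thus $C$ is a union of $d$ lines. In the ring $Q/(u',v')\cong k[[x,y]]$, the images of $u$ and $v$ have order at least two. So the image of $F$ has initial form $F(x,y,0,0)$. Hence $D$ is reduced of multiplicity $d$, and its tangent lines lie in the plane $u=v=0$. None of them is a component of $C$, so Lemma~\ref{onefiber} gives $(C\cdot D)=d^2/(2d)$.

Finally, we have $f\in(x,y)$ and $g\in(u',v')$. Also $g\equiv F\not\equiv 0$ modulo $(x,y)$, and $f\equiv-F\not\equiv 0$ modulo $(u',v')$. So Lemma~\ref{torind} computes the Tor modules.
\qed
\end{para}

In the next example, the intersection number can be checked without a resolution of singularities.

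\begin{ex}\label{qcartier}
Assume that $d\geq 3$ is non-zero in $k$. Let $A$ and $B$ be binary forms of degree $d$ such that $AB$ is squarefree, and set
$$F=A(x,y)-B(-v,u).$$
Parametrize the quadric $xu+yv=0$ by $(x,y,u,v)=(s_0t_0,\,s_0t_1,\,s_1t_1,\,-s_1t_0)$. The equation of $E$ becomes
$$s_0^d\,A(t_0,t_1)=s_1^d\,B(t_0,t_1).$$
At a point of $E$ where $AB\neq 0$, a partial derivative with respect to $s$ is non-zero. At a point where $AB=0$, a partial derivative with respect to $t$ is non-zero. So $E$ is smooth, and the construction in~\eqref{prfB} applies in these coordinates.

Let $P$ be the sum of the $d$ points of $E$ where $s_0=0$, so that $C$ is the cone over $P$. On $E$ we have $\dv(s_0)=P$ and $\dv B(t_0,t_1)=dP$. The form $h=B(x,y)=s_0^d\,B(t_0,t_1)$ therefore cuts out $2dP$, that is,
\begin{equation}\label{eqdiv}
\dv(h)=2dC.
\end{equation}
The curve $D$ is defined in $k[[x,y]]$ by a series with initial form $A(x,y)$. Since $A$ and $B$ are coprime, we have
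\begin{equation}\label{eqlen}
\ell(\OO_D/h\OO_D)=d^2.
\end{equation}
So the value $(C\cdot D)=d/2$ is forced by additivity and the rule for principal divisors in Fact~\ref{factmum}.
\end{ex}

\begin{para}\label{prfC}
\emph{Proof of Theorem~\ref{thmC}.}
We use Example~\ref{qcartier}. Part~\eqref{thmCa} is equation~\eqref{eqdiv}.

For part~\eqref{thmCb}, set $\p=(x,y)R$ and $N=\OO_D$ and $n=2d$. Theorem~\ref{thmB} shows that $\tor^R_{\geq 1}(\p,N)=0$, and that $\p\otimes_RN$ is isomorphic to the submodule $\p N\subset N$, which has colength one.

The module $\p^{\oplus n}$ is torsion-free of rank $n$ over a normal domain. By a theorem of Bourbaki~\cite[VII, \S4.9, Thm.~6]{bourbaki}, there is an injection $\varphi\colon R^{n-1}\to\p^{\oplus n}$ with torsion-free cokernel. View $\varphi$ as an $n\times(n-1)$ matrix, and define $\delta\colon R^n\to R$ by $\delta(w)=\det(\varphi\mid w)$. Then $\delta$ is non-zero and $\delta\varphi=0$. So $\delta$ embeds the cokernel of $\varphi$ in $R$.

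At each height one prime, the cokernel of $\varphi$ is free. Hence the ideal $\delta(\p^{\oplus n})$ agrees there with $\p^n$, and so with $hR$ by~\eqref{eqdiv}. Since $R$ is normal, we have $\delta(\p^{\oplus n})=hJ$ for an ideal $J$ of finite colength. This yields an exact sequence
$$0\to R^{n-1}\xrightarrow{\varphi}\p^{\oplus n}\xrightarrow{\delta/h}R\to R/J\to 0.$$
The first three terms are Tor-independent from $N$. Therefore $\tor^R(R/J,N)$ is the homology of the following complex, placed in degrees $2,1,0$:
$$K=\quad 0\to N^{n-1}\xrightarrow{\varphi}(\p N)^{\oplus n}\xrightarrow{\delta/h}N\to 0.$$
This homology has finite length, and $N$ has depth one. So $\tor^R_{\geq 2}(R/J,N)=0$.

It remains to compute the Euler characteristic $\chi(K)$. Consider the complex
$$L=\quad 0\to R^{n-1}\xrightarrow{\varphi}R^n\xrightarrow{\delta}R\to 0.$$
There is an injective chain map $K\to L\otimes_RN$, given by the identity in degree $2$, the inclusion in degree $1$, and multiplication by $h$ in degree $0$. Its cokernel is $k^n$ in degree $1$ and $N/hN$ in degree $0$. Thus $L\otimes_RN$ has homology of finite length, and~\eqref{eqlen} gives
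\begin{equation}\label{eqchi}
\chi(L\otimes_RN)=\chi(K)-2d+d^2.
\end{equation}

We claim that $\chi(L\otimes_RN)=0$. The alternating sum of the ranks in $L$ is zero, so $\chi(L\otimes_R-)$ vanishes on modules of finite length. Hence we may replace $N$ by its normalization, which is a product of discrete valuation rings. Over each factor, put $\varphi$ in Smith normal form, with diagonal entries $a_1,\ldots,a_{n-1}$. Then $\delta$ is a unit times $(0,\ldots,0,a_1\cdots a_{n-1})$. The homology in degree $2$ is zero, and the homology modules in degrees $1$ and $0$ both have length $\sum_i\ord a_i$. This proves the claim.

Equation~\eqref{eqchi} now gives $\chi^R(R/J,N)=\chi(K)=2d-d^2$.
\qed
\end{para}

\begin{disc}\label{cycles}
In the setting of Theorem~\ref{thmC}, the modules $M_j=\OO_C\oplus(R/J)^{\oplus j}$ all have the same one-dimensional cycle $C$. Each satisfies $\tor^R_{\geq 2}(M_j,\OO_D)=0$, and
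$$\chi^R(M_j,\OO_D)=1-jd(d-2).$$
So no pairing on cycles, Mumford's or any other, agrees with Serre's formula in all the cases where that formula is a finite sum.
\end{disc}

\begin{thebibliography}{99}

\bibitem{artin}
M.~Artin, \emph{On isolated rational singularities of surfaces}, Amer. J. Math. \textbf{88} (1966), 129--136.

\bibitem{avramov}
L.~L. Avramov, \emph{Infinite free resolutions}, Six lectures on commutative algebra, Progr. Math., vol.~166, Birkh\"auser, Basel, 1998, pp.~1--118.

\bibitem{ab}
L.~L. Avramov and R.-O. Buchweitz, \emph{Lower bounds for Betti numbers}, Compositio Math. \textbf{86} (1993), 147--158.

\bibitem{bourbaki}
N.~Bourbaki, \emph{Commutative algebra, Chapters 1--7}, Springer, Berlin, 1989.

\bibitem{dhm}
S.~P. Dutta, M.~Hochster, and J.~E. McLaughlin, \emph{Modules of finite projective dimension with negative intersection multiplicities}, Invent. Math. \textbf{79} (1985), 253--291.

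\bibitem{erman}
D.~Erman, \emph{Divergent series and Serre's intersection formula for graded rings}, Adv. Math. \textbf{314} (2017), 573--582; arXiv:1507.08928.

\bibitem{foxby}
H.-B. Foxby, \emph{The MacRae invariant}, Commutative algebra: Durham 1981, London Math. Soc. Lecture Note Ser., vol.~72, Cambridge Univ. Press, Cambridge, 1982, pp.~121--128.

\bibitem{fulton}
W.~Fulton, \emph{Intersection theory}, second ed., Springer, Berlin, 1998.

\bibitem{hw}
C.~Huneke and R.~Wiegand, \emph{Tensor products of modules, rigidity and local cohomology}, Math. Scand. \textbf{81} (1997), 161--183.

\bibitem{jorgensen}
D.~A. Jorgensen, \emph{A generalization of the Auslander--Buchsbaum formula}, J. Pure Appl. Algebra \textbf{144} (1999), 145--155.

\bibitem{jm}
D.~A. Jorgensen and W.~F. Moore, \emph{Minimal intersections and vanishing (co)homology}, J. Commut. Algebra \textbf{1} (2009), 507--536.

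\bibitem{lipman}
J.~Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. (2) \textbf{107} (1978), 151--207.

\bibitem{mumford}
D.~Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{9} (1961), 5--22.

\bibitem{serre}
J.-P. Serre, \emph{Local algebra}, Springer, Berlin, 2000.

\end{thebibliography}

\end{document}
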